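\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\peel}{\textnormal{\textsc{Peel}}}
\newcommand{\exact}{\textnormal{\textsc{Exact}}}

\title{Approximating distance-generalized cores\\ with a single shrinking sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(k,h)$-core of a graph is the largest induced subgraph in which every node
has at least $k$ other nodes within distance $h$. Tatti showed that the core
numbers of a graph with $n$ nodes and $m$ edges can be approximated within
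relative error $\epsilon$, with probability $1-\delta$, in $\bigO{hmM\log(n/M)}$
time, where $M = \Theta(\epsilon^{-2}\log(n/\delta))$. His algorithm gives each
neighborhood its own sampling rate, and has to refill the samples as nodes are
deleted.

We give a simpler proof of this theorem. We use one sampling rate for the whole
graph and lower it as the decomposition proceeds. Sampled neighborhoods then only
lose nodes, so nothing needs to be refilled. The simplification also removes a
logarithmic factor: the running time is $\bigO{\epsilon^{-2}hm\log(n/\delta)}$ in
the worst case.
\end{abstract}

\section{Introduction}

Core decomposition arranges a graph into nested subgraphs of increasing minimum
degree. It is a standard tool for locating dense regions, and it can be found in
linear time by repeatedly deleting a node of the smallest degree~\cite{matula}.

Bonchi et al.~\cite{bonchi} generalized the decomposition by counting, in place of
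the neighbors of a node, all nodes within distance $h$. The resulting
$(k,h)$-cores can still be found by deleting nodes one at a time. However, one
deletion may now change many large neighborhoods, and the direct algorithm takes
$\bigO{n^2m}$ time on a graph with $n$ nodes and $m$ edges.

Tatti~\cite{tatti} proved that sampling yields an $\epsilon$-approximation of all
core numbers, with probability $1-\delta$, in
\begin{equation}
\label{eq:old}
  \mathcal{O}\left(\frac{hm\log(n/\delta)}{\epsilon^2}
  \log\frac{n\epsilon^2}{\log(n/\delta)}\right)
\end{equation}
time, where the last factor is understood to be at least 1. His algorithm maintains
a size estimate for every neighborhood. When a neighborhood shrinks, its sampling
rate must go up and discarded nodes must be recovered. Much of the proof deals with
these changes of rate: keeping the estimate monotone across them, detecting when
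they are due, and bounding their number.

In this paper we prove the theorem without ever raising a sampling rate. We obtain
the same guarantees with a worst-case running time of
\[
  \mathcal{O}\left(\frac{hm\log(n/\delta)}{\epsilon^2}\right).
\]

The idea is that most size estimates are not needed. While searching for the
$(k,h)$-core we only ask whether a neighborhood has fewer than $k$ nodes. For a
budget $M \leq k$, we can answer this approximately by sampling the nodes at rate
$M/k$ and asking whether fewer than $M$ of them fall in the neighborhood. This rate
is the same for all neighborhoods, and it decreases with $k$. Hence the graph and
the sample both shrink, and so does every sampled neighborhood. We make use of such
a set only when it is down to $M$ nodes, after which it can change at most $M$ times.

Section~\ref{sec:prel} sets up the notation and Section~\ref{sec:alg} states the
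algorithm. We prove its accuracy in Section~\ref{sec:approx} and its running time in
Section~\ref{sec:fast}. Section~\ref{sec:related} covers earlier work, including the
ingredients that we retain from~\cite{tatti}, and Section~\ref{sec:concl} concludes.
The only external result used in the proofs is the Chernoff bound.

\section{Preliminaries and problem definition}
\label{sec:prel}

Let $G = (V,E)$ be an undirected graph with $n$ nodes and $m$ edges, and let
$h \geq 1$ be an integer. Isolated nodes have core number 0 and can be set aside, so
we assume $n \leq 2m$. The set of neighbors of $v$ in $G$ is $A(v)$. Logarithms are
natural, and running times refer to the usual RAM model in which drawing a random
integer takes constant time.

For $v \in X \subseteq V$, let $N(v;i,X)$ be the set of nodes within distance $i$ of
$v$ in the subgraph induced by $X$. Write
\[
  \Gamma(v;X) = N(v;h,X) \setminus \{v\},
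\]
and call $\abs{\Gamma(v;X)}$ the \emph{$h$-degree} of $v$ in $X$. If
$X \subseteq X'$, then $\Gamma(v;X) \subseteq \Gamma(v;X')$.

Consequently, the sets in which all $h$-degrees are at least $k$ are closed under
union. The largest of them is the \emph{$(k,h)$-core}, and it shrinks as $k$ grows.
The \emph{core number} $c(v)$ is the largest $k$ whose core contains $v$. We denote
this core by $H_v$.

\begin{definition}
A map $c' \colon V \to \{0,1,\ldots\}$ is an \emph{$\epsilon$-approximation} if
$\abs{c'(v) - c(v)} \leq \epsilon c(v)$ for all $v \in V$.
\end{definition}

Our task is to find such a map with probability at least $1-\delta$. Throughout,
$0 < \epsilon, \delta < 1$.

\section{Basic algorithm}
\label{sec:alg}

The algorithm has one parameter, an integer $M \geq 1$. Give each node $u$ an
independent rank $r[u]$, uniform in $\{1,\ldots,n\}$, and define the samples
\[
  S_k = \{u \in V \mid k \, r[u] \leq Mn\}, \qquad k = 0,1,\ldots
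\]
These sets shrink as $k$ grows. We have $S_k = V$ for $k \leq M$ and
$S_k = \emptyset$ for $k > Mn$. For $k \geq M$, a node belongs to $S_k$ with
probability $p_k = \lfloor Mn/k \rfloor / n$, so
\begin{equation}
\label{eq:rate}
  M/k - 1/n \leq p_k \leq M/k.
\end{equation}

We say that a set $Y \subseteq V$ \emph{passes round $k$} if
\[
  \abs{Y \cap S_k} \geq \min(k,M),
\]
and that it \emph{fails} otherwise. Algorithm~\ref{alg:peel} is the usual peeling
procedure with this test in place of $\abs{Y} \geq k$. Every set fails round $Mn+1$,
so every node receives a value.

\begin{algorithm}[ht]
\caption{$\peel(G,h,M)$, computes approximate core numbers $c'$.}
\label{alg:peel}
draw the ranks and set $X \leftarrow V$\;
\For{$k = 1,\ldots,Mn+1$}{
  \While{there is $v \in X$ such that $\Gamma(v;X)$ fails round $k$}{
    $c'(v) \leftarrow k-1$\;
    delete $v$ from $X$\;
  }
}
\end{algorithm}

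\section{Approximation guarantee}
\label{sec:approx}

Let $\Delta(Y)$ be the last round that $Y$ passes; it exists since every set passes
round 0. The test gets harder as $k$ grows and easier as $Y$ grows. Thus $Y$ passes
precisely the rounds $k \leq \Delta(Y)$, and $Y \subseteq Y'$ implies
$\Delta(Y) \leq \Delta(Y')$. For $k \leq M$ the test reads $\abs{Y} \geq k$, which gives
\begin{equation}
\label{eq:small}
  \min(\Delta(Y), M) = \min(\abs{Y}, M).
\end{equation}
For larger sets, one Chernoff bound in each direction shows that $\Delta(Y)$ is close
to $\abs{Y}$. The calculation is in the Appendix.

\begin{proposition}
\label{prop:fixed}
Assume $\epsilon M \geq 2$, and let $Y \subseteq V$ be a fixed set of size $d$. Then
$\abs{\Delta(Y) - d} \leq \epsilon d$ with probability at least
$1 - 2\exp(-\epsilon^2 M/8)$.
\end{proposition}

The goal of this section is the corresponding statement for core numbers.

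\begin{proposition}
\label{prop:main}
\peel{} always returns $c'(v) = c(v)$ for the nodes with $c(v) < M$. If
$M \geq 8\epsilon^{-2}\log(4n/\delta)$, then $c'$ is an $\epsilon$-approximation with
probability at least $1-\delta$.
\end{proposition}

The sets tested by \peel{} depend on the ranks, so Proposition~\ref{prop:fixed} does
not apply to them. As in~\cite{tatti}, we compare them with $2n$ fixed sets. Let
\exact{} be the procedure that starts from $V$ and repeatedly deletes a node with the
smallest $h$-degree in the remaining set, breaking ties in a fixed way. Let $V_u$ be
the remaining set just before it deletes $u$. Define
\[
  P_u = \Gamma(u;H_u) \quad\text{and}\quad Q_u = \Gamma(u;V_u).
\]
The next two lemmas hold for every choice of ranks.

\begin{lemma}
\label{lem:lower}
For each node $v$ there is a node $u$ with $c'(v) \geq \Delta(P_u)$ and
$\abs{P_u} \geq c(v)$.
\end{lemma}

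\begin{proof}
Let $u$ be the first node of $H_v$ that \peel{} deletes, and consider $X$ just before
this deletion. Since $u \in H_v$, we have $\abs{P_u} \geq c(u) \geq c(v)$ and
$H_u \subseteq H_v \subseteq X$. So $P_u$ is a subset of $\Gamma(u;X)$, which fails
round $c'(u)+1$. Hence $\Delta(P_u) \leq c'(u) \leq c'(v)$.
\end{proof}

\begin{lemma}
\label{lem:upper}
For each node $v$ there is a node $w$ with $c'(v) \leq \Delta(Q_w)$ and
$\abs{Q_w} \leq c(v)$.
\end{lemma}

\begin{proof}
Consider $X$ at the end of round $c'(v)$, taking $X = V$ if $c'(v) = 0$. Let $w$ be
the first node of $X$ that \exact{} deletes, so that $v \in X \subseteq V_w$. Then
$Q_w$ contains $\Gamma(w;X)$, which passes round $c'(v)$. Hence
$\Delta(Q_w) \geq c'(v)$. All $h$-degrees in $V_w$ are at least $\abs{Q_w}$, and
$v \in V_w$, so $c(v) \geq \abs{Q_w}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
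Given $v$, take $u$ and $w$ from the lemmas. If $c(v) < M$, then Eq.~\ref{eq:small}
gives $\Delta(P_u) \geq c(v)$ and $\Delta(Q_w) = \abs{Q_w} \leq c(v)$. Therefore
$c'(v) = c(v)$.

Now let $M \geq 8\epsilon^{-2}\log(4n/\delta)$, so that $\epsilon M \geq 2$. The
conclusion of Proposition~\ref{prop:fixed} holds for all $2n$ fixed sets, except with
probability at most $4n\exp(-\epsilon^2M/8) \leq \delta$. When it does, every $v$
satisfies
\[
  (1-\epsilon)c(v) \leq (1-\epsilon)\abs{P_u} \leq \Delta(P_u) \leq c'(v)
  \leq \Delta(Q_w) \leq (1+\epsilon)\abs{Q_w} \leq (1+\epsilon)c(v). \qedhere
\]
\end{proof}

\section{Maintaining the sampled neighborhoods}
\label{sec:fast}

It remains to implement the test. Write $S$ for the current sample. Both $X$ and $S$
start as $V$ and then only lose nodes, which we process one at a time. We will maintain
\[
  d[v] = \min(\abs{\Gamma(v;X) \cap S}, M) \quad\text{for } v \in X.
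\]
This is enough, as $\Gamma(v;X)$ fails the current round $k$ exactly when
$d[v] < \min(k,M)$.

A \emph{cell} is a pair $(v,i)$ with $v \in V$ and $0 \leq i \leq h$. For $i \geq 1$,
its \emph{inputs} are the cells $(w,i-1)$ with $w \in A(v) \cup \{v\}$. Define
$B[v,i] = N(v;i,X) \cap S$ if $v \in X$, and $B[v,i] = \emptyset$ otherwise. Splitting
off the first step of a path shows that
\begin{equation}
\label{eq:union}
  B[v,i] = \bigcup_{w \in A(v) \cup \{v\}} B[w,i-1]
  \qquad\text{for } v \in X,\ i \geq 1.
\end{equation}

We postpone forming this union until all of its terms are small. A cell is either
\emph{closed}, or it is \emph{open} and holds a list of distinct nodes. An open cell
whose list has at most $M$ entries is \emph{short}. Initially, each $(v,0)$ is open
with the list $\{v\}$, and all other cells are closed. When $v$ leaves $S$, we empty
the list of $(v,0)$. When $v$ leaves $X$, we make all cells $(v,i)$ open and empty. At
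the start, and after each such event, we apply the following rules until neither applies.

\begin{description}
\item[Open.] If all inputs of a closed cell are short, open the cell with the union
of their lists.
\item[Erase.] If an entry of a cell $(v,i)$ with $i \geq 1$ occurs in none of its
inputs, erase the entry.
\end{description}

A list never gains an entry after it is created. In particular, a short cell stays short.

\begin{proposition}
\label{prop:correct}
When neither rule applies, each open cell $(v,i)$ holds $B[v,i]$, and each closed cell
$(v,i)$ has $\abs{B[v,i]} > M$.
\end{proposition}

\begin{proof}
We use induction on $i$. The claim is immediate if $i = 0$ or $v \notin X$, so let
$i \geq 1$ and $v \in X$.

If $(v,i)$ is closed, then some input $(w,i-1)$ is not short. Whether that input is
open or closed, induction gives $\abs{B[w,i-1]} > M$. By Eq.~\ref{eq:union},
$\abs{B[v,i]} > M$.

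If $(v,i)$ is open, then so are its inputs, and its list was created as the union of
theirs. Since then the union has only shrunk, and the second rule has erased exactly
the nodes that left it. By induction and Eq.~\ref{eq:union}, the list equals $B[v,i]$.
\end{proof}

Thus $d[v] = M$ if $(v,h)$ is closed. Otherwise $d[v]$ is the length of the list of
$(v,h)$, less one if $v \in S$, capped at $M$. Keeping $d$ up to date therefore adds
only constant time to each operation.

\begin{proposition}
\label{prop:time}
For every choice of ranks, \peel{} can be run in $\bigO{hmM}$ time and memory.
\end{proposition}

\begin{proof}
We store the lists as doubly linked lists with their lengths, and trigger the rules by
counters. A closed cell counts its inputs that are not short. An entry counts the
inputs that contain the same node, and each of these occurrences has a pointer to the
entry. When a cell becomes short, we decrement the counters of the closed cells that
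have it as an input. When an entry is erased, we unlink it, mark it, and decrement the
counters it points to. A counter that reaches zero places its rule in a work queue; the
rule is skipped if the cell is already open or the entry already erased.

To open a cell, we scan its input lists once, creating the entries, counters, and
pointers. Repeated nodes are matched through one global array indexed by $V$, which we
clear afterwards by scanning the new list.

Charge this work to the pairs consisting of a cell and one of its inputs. The input
becomes short at most once. It is scanned at most once on behalf of the cell, and it is
short at that time. The scan creates at most $M$ pointers and at most $M$ entries, and
each of them is later followed or erased at most once. So a pair costs $\bigO{M}$ over
the entire run. There are $h(2m+n)$ pairs, for a total of $\bigO{hmM}$. Visiting the
cells of the nodes that leave $X$ or $S$ adds $\bigO{hn}$.

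Finally, consider the main loop. A node $u$ leaves $S$ at the start of round
$\lfloor Mn/r[u] \rfloor + 1$, and we bucket the nodes by this number in advance. A node
with $d[v] < \min(k,M)$ keeps this property until it is deleted, so we put it in a
deletion queue when it first qualifies. To find these nodes, we test $v$ whenever $d[v]$
changes, and we test all of $X$ at the start of rounds $1,\ldots,M$, after which the
threshold is constant. The buckets, these scans, and the $Mn+1$ rounds take $\bigO{nM}$
time. The memory used is bounded by the running time.
\end{proof}

Propositions~\ref{prop:main} and~\ref{prop:time} together give the theorem.

\begin{corollary}
\label{cor:main}
Let $M \geq 8\epsilon^{-2}\log(4n/\delta)$ be an integer. Then \peel{} returns an
$\epsilon$-approximation with probability at least $1-\delta$. On every run, it reports
all core numbers below $M$ exactly and uses $\bigO{hmM}$ time and memory. For the
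smallest admissible $M$, this bound is
\[
  \bigO{\epsilon^{-2}hm\log(n/\delta)}.
\]
\end{corollary}

The guarantees in~\cite[Propositions~4.3, 5.3, 5.4 and Corollary~5.1]{tatti} are stated
for the budget $M_0 = 1 + 4(2+\epsilon)\epsilon^{-2}\log(16n/\delta)$. Besides the
approximation and the time bound in Eq.~\ref{eq:old}, they include exact answers for
$c(v) \leq M_0$ and $\bigO{hmM_0}$ memory. All of them follow from
Corollary~\ref{cor:main} with $M = \lfloor M_0 \rfloor + 1$. So does the bound
$\bigO{\epsilon^{-2}hm(\log^2 n - \log\delta)}$ given in the abstract of that paper.

\section{Related work}
\label{sec:related}

Distance-generalized cores are due to Bonchi et al.~\cite{bonchi}, who accelerate exact
peeling with lower and upper bounds on the core numbers. Liu et al.~\cite{liu} gave
local algorithms, and Dai et al.~\cite{dai} gave a faster way of updating $h$-degrees.
Dai et al.\ also peel using a global node sample. Their rate is a fixed parameter, and
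they assess the accuracy experimentally. Bu et al.~\cite{bu} recently studied a variant
in which the contribution of a node decays with distance.

The closest work is that of Tatti~\cite{tatti}, which contains the only earlier proof of
the theorem that we know of. We take from it the use of random ranks, the recurrence in
Eq.~\ref{eq:union}, and the counters and pointers that propagate deletions.
Lemmas~\ref{lem:lower} and~\ref{lem:upper} are deterministic forms of his comparison
with the exact cores. Our contribution is to tie the sampling rate to the round, and to
use a set only once it is small. This removes the individual rank thresholds, the sorted
merging, the rebuilding of samples, the auxiliary sets that signal when to rebuild, and
the bound on the number of rebuilds. It also removes the correction term that makes his
estimator monotone, along with the concentration argument over three possible sampling
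levels. Tatti mentions delayed initialization as a practical heuristic. With a shrinking
sample, a delay of this kind gives the whole time bound.

The quantity $\Delta$ is a known estimator. If $\abs{Y} \geq M$ and $\rho$ is the $M$th
smallest rank in $Y$, then $\Delta(Y) = \lfloor Mn/\rho \rfloor$. Up to rounding and the
range of the ranks, this is the distinct-elements estimator of Bar-Yossef et
al.~\cite{baryossef}. Estimating neighborhood sizes from the smallest ranks goes back to
Cohen~\cite{cohen}. Here $\Delta$ appears only in the analysis, and the algorithm does
not maintain it.

Peeling with a general monotone function in place of the degree was studied by Batagelj
and Zaver\v{s}nik~\cite{batagelj}. For ordinary cores, Esfandiari et
al.~\cite{esfandiari} and King et al.~\cite{king} sample edges at a rate inversely
proportional to the core number being tested. They work from the large core numbers down,
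so their rates increase. We go in the opposite direction, which makes thinning the sample
just another kind of deletion.

\section{Concluding remarks}
\label{sec:concl}

We showed that distance-generalized core numbers can be approximated by ordinary peeling
against a single shrinking sample. The accuracy follows from Chernoff bounds for $2n$
fixed sets. The running time follows because each cell reads at most $M$ nodes from each
input, once, and afterwards sees only deletions. The result is the main theorem
of~\cite{tatti} with one logarithmic factor fewer, and with a time bound that holds on
every run.

We have not evaluated the algorithm experimentally. It would be useful to learn whether
the saving shows in practice, and whether the memory can be reduced from $\bigO{hmM}$ to
$\bigO{m + hnM}$ at the same running time.

\appendix
\section{Proof of Proposition~\ref{prop:fixed}}

We use the standard Chernoff bounds~\cite[Chapter~4]{mitzenmacher}: if $Z$ is binomial
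with mean $\mu$, and $0 < \eta < 1$ and $a \geq \mu$, then
\[
  \Pr(Z \geq (1+\eta)a) \leq e^{-\eta^2 a/3}
  \quad\text{and}\quad
  \Pr(Z \leq (1-\eta)\mu) \leq e^{-\eta^2\mu/2}.
\]

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
If $d < M$, then $\Delta(Y) = d$ by Eq.~\ref{eq:small}. So let $d \geq M$, in which case
$\Delta(Y) \geq M$ and $\epsilon d \geq 2$. For $k > M$, the count $Z = \abs{Y \cap S_k}$
is binomial with mean $\mu = dp_k$, and $Y$ passes round $k$ exactly when $Z \geq M$. By
Eq.~\ref{eq:rate} and $d \leq n$, we have $dM/k - 1 \leq \mu \leq dM/k$.

If $\Delta(Y) > (1+\epsilon)d$, then $Y$ passes round
$k = \lfloor (1+\epsilon)d \rfloor + 1$. For this $k$ we have $\mu \leq M/(1+\epsilon)$.
The first bound, with $\eta = \epsilon$ and $a = M/(1+\epsilon)$, gives
$\Pr(Z \geq M) \leq e^{-\epsilon^2M/6}$.

If $\Delta(Y) < (1-\epsilon)d$, then $Y$ fails round
$k = \lceil (1-\epsilon)d \rceil \leq (1-\epsilon/2)d$, which is possible only if
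$k > M$. For this $k$ we have $\mu \geq M/(1-\epsilon/2) - 1$. Hence
$M - 1 \leq (1-\epsilon/2)\mu$ and $\mu \geq M + \epsilon M/2 - 1 \geq M$. The second
bound, with $\eta = \epsilon/2$, gives $\Pr(Z \leq M-1) \leq e^{-\epsilon^2M/8}$.

The two probabilities sum to at most $2e^{-\epsilon^2M/8}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baryossef}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, D.~Sivakumar, and L.~Trevisan.
Counting distinct elements in a data stream. In \emph{RANDOM}, 2002.

\bibitem{batagelj}
V.~Batagelj and M.~Zaver\v{s}nik.
Generalized cores. arXiv:cs/0202039, 2002.

\bibitem{bonchi}
F.~Bonchi, A.~Khan, and L.~Severini.
Distance-generalized core decomposition. In \emph{SIGMOD}, pages 1006--1023, 2019.

\bibitem{bu}
F.~Bu, A.~Miyauchi, Y.~Kim, J.~Chun, K.~Shin, and F.~Bonchi.
Distance-decaying core decomposition. arXiv:2612.23693, 2026.

\bibitem{cohen}
E.~Cohen.
Size-estimation framework with applications to transitive closure and reachability.
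\emph{Journal of Computer and System Sciences}, 55(3):441--453, 1997.

\bibitem{dai}
Q.~Dai, R.-H. Li, L.~Qin, G.~Wang, W.~Yang, Z.~Zhang, and Y.~Yuan.
Scaling up distance-generalized core decomposition. arXiv:2006.03372, 2020.

\bibitem{esfandiari}
H.~Esfandiari, S.~Lattanzi, and V.~Mirrokni.
Parallel and streaming algorithms for $k$-core decomposition. In \emph{ICML}, 2018.

\bibitem{king}
V.~King, A.~Thomo, and Q.~Yong.
Computing $(1+\epsilon)$-approximate degeneracy in sublinear time.
In \emph{IJCAI}, pages 2160--2168, 2023.

\bibitem{liu}
Q.~Liu, X.~Zhu, X.~Huang, and J.~Xu.
Local algorithms for distance-generalized core decomposition over large dynamic graphs.
\emph{Proceedings of the VLDB Endowment}, 14, 2021.

\bibitem{matula}
D.~W. Matula and L.~L. Beck.
Smallest-last ordering and clustering and graph coloring algorithms.
\emph{Journal of the ACM}, 30(3):417--427, 1983.

\bibitem{mitzenmacher}
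M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}. Cambridge University Press, 2005.

\bibitem{tatti}
N.~Tatti.
Fast computation of distance-generalized cores using sampling. arXiv:2112.06154, 2021.

\end{thebibliography}

\end{document}
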